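\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Counting Pentagons in Scott's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patel's quantitative form of Scott's theorem that surface groups are LERF. The index is read off from the area of a single surface with ideal vertices. The resulting bounds are smaller than Patel's, and are linear rather than exponential in the length of the element to be separated.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $S$ of a group $G$ is \emph{separable} if each element of $G-S$ is omitted by some finite index subgroup containing $S$. The group is \emph{residually finite} when its trivial subgroup is separable, and \emph{locally extended residually finite} (LERF) when all of its finitely generated subgroups are. To quantify either property is to bound the index.

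Hall \cite{Hall} proved that free groups are LERF. Scott \cite{Scott,Scott2} did the same for surface groups, by tiling surfaces with regular right-angled hyperbolic pentagons. Patel \cite[Theorem 7.1]{Patel} bounded the index in Scott's theorem in terms of lengths in the resulting \emph{standard metric}. Later, Hagen and Patel \cite{HP} obtained a bound for special cube complexes that is linear in word length, but it takes as input the size of a compact complex representing the subgroup.

We prove the following theorem, and check in Section 6 that it implies every case of Patel's. The notation is made precise in Section 2.

\begin{theorem}\label{main}
Let $\Sigma$ be a compact surface of negative Euler characteristic with the standard metric. Let $S<\pi_1(\Sigma)$ have infinite index and finite rank $n\ge1$, and let the corresponding cover $X$ be based at a point of its convex core $C(X)$. Write $L$ for the boundary length of $C(X)$, and $L_0$ for the part of it contributed by lines of the tiling. Represent $\gamma\in\pi_1(\Sigma)-S$ by a based geodesic loop of length $\ell_\gamma$, with based lift $\widetilde\gamma$ in $X$.

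Then some subgroup $K'<\pi_1(\Sigma)$ contains $S$, omits $\gamma$, and satisfies
\[
[\pi_1(\Sigma):K']<
\begin{cases}
4n-4+4L-3L_0 & \text{if } \widetilde\gamma\subset C(X),\\
4n-4+4L+8\ell_\gamma+10 & \text{if } \widetilde\gamma\not\subset C(X).
\end{cases}
\]
\end{theorem}

Applied to cyclic subgroups, the argument also gives the other two theorems of \cite{Patel}, where the constants are $16.2$ and $32.3$.

\begin{theorem}\label{cyclic}
With $\Sigma$ as above, let $\alpha\in\pi_1(\Sigma)-\{1\}$ have a closed geodesic representative of length $\ell$. This geodesic lifts to an embedded loop in a cover of degree less than $8\ell$, and $\alpha$ is omitted by a subgroup of index less than $16\ell$. If the geodesic follows a line of the tiling, the bounds become $2\ell$ and $4\ell$.
\end{theorem}

As in Scott's proof, the index is bounded by the number of pentagons in a convex hull $Y$ of the core, and the difficulty is to count them. Patel does so by building $Y$ through a case analysis of its corners, bounding its distance from the core, and computing the area of a neighborhood. Further layers of pentagons are then added to reach the end of $\widetilde\gamma$. A visual angle argument of Agol, Long and Reid \cite{ALR}, made explicit in \cite{Patel2,DMP}, can replace the case analysis, but that route also passes through a distance estimate and the volume of a neighborhood.

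Our proof needs to know neither the shape of $Y$ nor how far it extends. Keep only those lines of the tiling that meet the core. Their convex hull is the core with one ideal triangle attached for each end of a line that leaves it. The lines cut this hull into pieces, one for each pentagon of $Y$. Every piece has angles $0$ or $\pi/2$, and so has area at least $\pi/2$. If there are $N$ ends, then $Y$ has at most $4n-4+2N$ pentagons. To accommodate $\gamma$, we also keep the lines that meet $\widetilde\gamma$.

This count, given in Section 4, is the part of the paper that appears to be new. It resembles the familiar area bound on the number of complementary regions of a geodesic lamination \cite{CB}. For a single curve, covering degrees are bounded by crossing numbers in \cite{NR}.

The passage from $Y$ to a subgroup in Section 3 is not new. The statement is essentially Scott's (see also \cite{Haglund}). We prove it by letting a generator fix a pentagon whenever it cannot move it within $Y$, which avoids applying Poincar\'e's theorem to a polygon with infinitely many sides. This device descends from \cite{Hall}. It was used for Coxeter groups by Schupp \cite{Schupp} and by Dani and Levcovitz \cite{DL}, and is a form of the canonical completion of Haglund and Wise \cite{HW}.

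\section{Preliminaries}

Let $P$ be a regular right-angled pentagon in the hyperbolic plane $\D$. Its side length $e_P$ satisfies $\cosh e_P=1+2\cos(2\pi/5)$, so $e_P=1.061\ldots>1$. Let $W_i$, $i\in\mathbb Z/5$, be the lines containing its sides in cyclic order, and let $s_i$ be the reflection in $W_i$. These reflections generate a group with presentation
\[
\Gamma=\langle\, s_i \mid s_i^2=1,\ s_is_{i+1}=s_{i+1}s_i\,\rangle,
\]
which acts simply transitively on the pentagons of a tiling of $\D$ \cite[Chapter 6]{Davis}. Any pentagon of the tiling may serve as $P$. We call the lines $gW_i$, $g\in\Gamma$, \emph{walls}. They form a locally finite family that cuts $\D$ into the pentagons, and any two of them are disjoint or perpendicular.

All we use about the standard metric of \cite{Patel} is that it presents $\Sigma$ as the quotient of a convex set $\widetilde\Sigma\subset\D$ by a torsion-free subgroup $\pi_1(\Sigma)<\Gamma$. The surface may have boundary and need not be orientable. Since $\Gamma$ is cocompact, every nontrivial element of $\pi_1(\Sigma)$ is a translation or a glide reflection.

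A nontrivial finitely generated subgroup $S<\pi_1(\Sigma)$ of infinite index is free, of some rank $n\ge1$. Let $\Lambda\subset\partial\D$ be its limit set and $C\subset\D$ the convex hull of $\Lambda$. We use the classical description of $\D/S$ as the union of the compact core $C(X)=C/S$, of area $2\pi(n-1)$, and finitely many funnels (see \cite[Chapters 8 and 10]{Beardon}, passing to the orientation cover if necessary). Each funnel is the quotient of a half-plane of $\D-C$ by its stabilizer in $S$, which is generated by a translation along the boundary line. Let $L$ be the sum of these translation lengths over all funnels, and $L_0$ the sum over those whose boundary line is a wall.

If $n\ge2$ and the boundary geodesics $\alpha_1,\dots,\alpha_m$ of $C(X)$ have lengths $\ell_1,\dots,\ell_m$, then $L=\ell_1+\dots+\ell_m$. If $n=1$, then $C(X)$ is a single geodesic $\alpha_1$ of length $\ell_1$, and $L=2\ell_1$ whether $\D/S$ is an annulus or a M\"obius band.

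\begin{lemma}\label{walls}
\textup{(a)} A geodesic segment of length $t$ meets at most $2t/e_P+2$ walls.

\textup{(b)} Let $h\in\Gamma$ have axis $A$ and translation length $\ell>0$. The number $N$ of $\langle h\rangle$-orbits of walls crossing $A$ satisfies $1\le N\le 2\ell/e_P$. Moreover, $\ell\ge e_P$.
\end{lemma}

\begin{proof}
A ray leaving a wall $W$ perpendicularly starts in a pentagon $Q$ with a side on $W$. It cannot cross the two adjacent sides, which are also perpendicular to $W$. The other two sides are at distance $e_P$ from $W$, since each has a side of $Q$ as its common perpendicular with $W$. So until it has length $e_P$, the ray meets only $W$ and walls perpendicular to $W$. Hence disjoint walls are at least $e_P$ apart.

No three lines are pairwise perpendicular, so a segment shorter than $e_P$ meets at most two walls. A segment of length $t$ is a union of $\lfloor t/e_P\rfloor+1$ such segments, which gives (a).

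A segment of $A$ of length $k\ell$ meets at least $kN$ walls, and letting $k\to\infty$ in (a) gives $N\le2\ell/e_P$. Since pentagons are compact, some wall $W$ crosses $A$. The reflections in the distinct walls $W$ and $hW$ are conjugate, whereas reflections in perpendicular walls have different images in the abelianization $(\mathbb Z/2)^5$ of $\Gamma$. Thus $W$ and $hW$ are disjoint, and $\ell\ge e_P$.
\end{proof}

\section{An Action on the Pentagons}

Let $D\subset\D$ be nonempty, connected and $S$-invariant.

\medskip
\noindent{\bf Definition.} A \emph{$D$-wall} is a wall that meets $D$. We write $Y$ for the set of pentagons that lie on the same side as $D$ of every wall disjoint from $D$.
\medskip

The set $Y$ is $S$-invariant and includes every pentagon that meets $D$. Any wall separating two members of $Y$ is a $D$-wall.

\begin{theorem}\label{action}
There is a subgroup $K<\Gamma$ of index $|Y/S|$ that contains $S$ and satisfies $kD\cap D=\varnothing$ for all $k\in K-S$.
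\end{theorem}

\begin{proof}
Choose $P$ to meet $D$. For $gP\in Y$, put
\[
gP*s_i=\begin{cases} gs_iP & \text{if $gW_i$ is a $D$-wall},\\ gP & \text{otherwise.}\end{cases}
\]
The result lies in $Y$, because $gW_i$ is the only wall separating $gP$ from $gs_iP$. Replacing $g$ by $gs_i$ changes none of the walls $gW_{i-1}$, $gW_i$, $gW_{i+1}$. Hence $*s_i$ is an involution that commutes with $*s_{i\pm1}$, and we obtain a right action of $\Gamma$ on $Y$. It commutes with the left action of $S$, so it descends to $Y/S$. Let $K$ be the stabilizer of the class $[P]$.

We claim that
\[
P*g=gP \quad\text{whenever } gP\in Y.
\]
Join the interiors of $P$ and $gP$ by a geodesic segment that avoids the vertices. It runs through pentagons $P,\ s_{i_1}P,\ s_{i_1}s_{i_2}P,\dots$, and so spells a word $g=s_{i_1}\cdots s_{i_r}$. Each wall it crosses separates $P$ from $gP$, and is therefore a $D$-wall. So each letter acts by the first case of the definition, proving the claim.

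By the claim, the action on $Y/S$ is transitive and $S\subset K$. Now suppose that $k\in K$ and that $x$ and $kx$ both lie in $D$. Choose a pentagon $gP$ containing $x$. Then $gP$ and $kgP$ belong to $Y$, so
\[
[kgP]=[P]*kg=[P]*g=[gP],
\]
and $k\in S$.
\end{proof}

\section{Counting the Pentagons of $Y$}

\begin{lemma}\label{area}
If the lines of a locally finite family in $\D$ are pairwise disjoint or perpendicular, then every complementary region has area at least $\pi/2$.
\end{lemma}

\begin{proof}
In the closed Klein disc, the closure of the region is the convex hull of its extreme points. Each of these is a right-angled corner or an ideal point. If there are at least five, then any five span a pentagon with angles at most $\pi/2$, whose area is at least $3\pi-5\pi/2$. Otherwise the region is a triangle or quadrilateral with all angles $0$ or $\pi/2$, and its area is a positive multiple of $\pi/2$.
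\end{proof}

\begin{theorem}\label{count}
Let $\sigma$ be a geodesic segment of length $t$ that starts in $C$, and let $D=C\cup S\sigma$. Then
\[
|Y/S|\le
\begin{cases}
4n-4+(4L-3L_0)/e_P & \text{if } D=C,\\
4n-4+(4L+8t)/e_P+10 & \text{if } D\ne C.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $E$ be the set of endpoints of $D$-walls that lie outside $\Lambda$. If $D\ne C$, add to $E$ the $S$-orbit of the endpoint $\xi$ of the ray that prolongs $\sigma$.

\smallskip
\emph{Step 1: the size of $E$.} A wall that meets $C$ and has an endpoint beyond a boundary line of $C$ crosses that line, and has only one endpoint beyond it. By Lemma \ref{walls}(b), the walls meeting $C$ therefore contribute at most $2L/e_P$ orbits to $E$. Every other $D$-wall has an $S$-translate that meets $\sigma$. Lemma \ref{walls}(a) then gives
\begin{equation}\label{ends}
|E/S|\le
\begin{cases}
2L/e_P & \text{if } D=C,\\
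2L/e_P+2(2t/e_P+2)+1 & \text{if } D\neq C.
\end{cases}
\end{equation}

\smallskip
\emph{Step 2: the hull.} Let $H\subset\D$ be the convex hull of $\Lambda\cup E$. Fix a funnel. In the upper half-plane model, we may take it to be the quotient of $\{\operatorname{Re}z>0\}$ by a dilation $h$. The set $E\cap(0,\infty)$ is a finite union of $\langle h\rangle$-orbits, and is nonempty by Lemma \ref{walls}(b). So it is an increasing sequence $(x_k)_{k\in\mathbb Z}$ running from $0$ to $\infty$. The part of $H$ in $\{\operatorname{Re}z>0\}$ is tiled by the ideal triangles with vertices $x_k,x_{k+1},\infty$. These have area $\pi$, and $h$ permutes them as it does the $x_k$. Summing over the funnels,
\begin{equation}\label{hull}
\Area(H/S)=2\pi(n-1)+\pi\,|E/S|.
\end{equation}

The boundary of $H$ consists of the lines $x_kx_{k+1}$ and their $S$-translates. They cut off disjoint half-planes, so they form a locally finite family. They miss $C$, so $C$ lies in the interior $\mathring H$. By convexity, so does any ray from $C$ to $\xi$. Hence $D\subset\mathring H$. A $D$-wall has its endpoints in $\Lambda\cup E$ and meets $\mathring H$, so it lies entirely in $\mathring H$.

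\smallskip
\emph{Step 3: the count.} For $Q\in Y$, let $R_Q$ be the complementary region of the $D$-walls that contains the interior of $Q$. It borders on a $D$-wall, so it meets $\mathring H$. Lemma \ref{area}, applied to the $D$-walls together with the boundary lines of $H$, shows that $R_Q\cap\mathring H$ has area at least $\pi/2$.

Distinct members of $Y$ are separated by a $D$-wall, so the regions $R_Q$ are pairwise disjoint. Also $sR_Q=R_{sQ}$ for $s\in S$, and $S$ acts freely on $Y$. Thus $H/S$ contains $|Y/S|$ disjoint pieces of area at least $\pi/2$, and \eqref{hull} gives
\begin{equation}\label{key}
|Y/S|\le 4n-4+2\,|E/S|.
\end{equation}
Together with \eqref{ends}, this proves the theorem except for the term $-3L_0$.

For that term, let $D=C$ and consider a funnel of boundary length $\ell$ whose boundary line $A$ is a wall. Then $A$ is a $D$-wall, and the $D$-walls passing beyond it are its perpendicular walls, spaced $e_P$ apart. They cut the funnel into $\ell/e_P$ strips. So this funnel contains at most $\ell/e_P$ pieces, in place of the $4\ell/e_P$ that we allowed for it by area.
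\end{proof}

\section{Embedded Lifts and Residual Finiteness}

From now on, $K$ is the subgroup given by Theorem \ref{action} and $K'=K\cap\pi_1(\Sigma)$. Thus $S\subset K'$ and
\[
[\pi_1(\Sigma):K']\le[\Gamma:K]=|Y/S|.
\]

\begin{proof}[Proof of Theorem \ref{cyclic}]
Let $D$ be the axis of $\alpha$. First take $S=\langle\alpha\rangle$, so that $D=C$ and $L=2\ell$. Every element of $K'-S$ moves $D$ off itself, so the loop $D/S$ embeds in the cover $\widetilde\Sigma/K'$. Next take $S=\langle\alpha^2\rangle$, so that $D=C$ and $L=4\ell$. Since $\alpha$ preserves $D$ and is not in $S$, it is not in $K'$. In both cases Theorem \ref{count} makes the index less than $4L$, and less than $L$ when $D$ is a wall.
\end{proof}

\section{Surface Groups are LERF}

\begin{proof}[Proof of Theorem \ref{main}]
Lift $\widetilde\gamma$ to the segment $\sigma\subset\D$ from the basepoint $x_0\in C$ to $\gamma x_0$, and let $D=C\cup S\sigma$. Both $x_0$ and $\gamma x_0$ lie in $D$, and $\gamma\notin S$, so $\gamma\notin K'$ by Theorem \ref{action}. We have $D=C$ exactly when $\widetilde\gamma\subset C(X)$. Theorem \ref{count} gives the bounds, since $t=\ell_\gamma$ and $e_P>1$.
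\end{proof}

It remains to recover the inequalities of \cite{Patel}. They involve the length $d_0$ of a diagonal of $P$, given by $\cosh d_0=\cosh^2e_P$, so that $d_0=1.6169\ldots$\,. (The decimal printed in Lemma 4.1 of the arXiv version of \cite{Patel} has two digits transposed. The constants there are computed from the correct value.)

\begin{theorem}[{\cite[Theorem 7.1]{Patel}}]
In the setting of Theorem \ref{main}, the index of $K'$ in $\pi_1(\Sigma)$ is less than
\begin{align*}
&4n-4+8.1\,(\ell_1+\dots+\ell_m) && \text{if } n\ge2,\ \widetilde\gamma\subset C(X),\\
&4n-4+\tfrac{2}{\pi}\sinh\big[(\ell_\gamma/e_P+2)d_0\big](\ell_1+\dots+\ell_m) && \text{if } n\ge2,\ \widetilde\gamma\not\subset C(X),\\
&16.2\,\ell_1 && \text{if } n=1,\ \widetilde\gamma\subset C(X),\\
&\tfrac{4}{\pi}\sinh\big[(\ell_\gamma/e_P+2)d_0\big]\,\ell_1 && \text{if } n=1,\ \widetilde\gamma\not\subset C(X).
\end{align*}
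In the first bound, $8.1\,\ell_j$ may be replaced by $1.6\,\ell_j$ for each $\alpha_j$ that is the image of a wall.
\end{theorem}

\begin{proof}
Suppose $\widetilde\gamma\subset C(X)$. For $n\ge2$, Theorem \ref{main} gives $\ell_j$ the coefficient $4$, or $1$ if $\alpha_j$ is the image of a wall. For $n=1$ these coefficients are doubled. This proves the first and third bounds and the last assertion.

The second and fourth bounds both equal $4n-4+cL$, where
\[
c=\tfrac2\pi\sinh(2d_0+d_0\ell_\gamma/e_P)\ \ge\ \tfrac2\pi\sinh(2d_0)\exp(d_0\ell_\gamma/e_P).
\]
Since $\sinh(2d_0)=12.66\ldots>4\pi$, $d_0/e_P>3/2$ and $\exp(u)>2u$, we have $c>24\ell_\gamma$. By Lemma \ref{walls}(b), both $L$ and $\ell_\gamma$ exceed $1$. Therefore
\[
4L+8\ell_\gamma+10<22\,\ell_\gamma L<cL,
\]
and Theorem \ref{main} completes the proof.
\end{proof}

Subgroups of finite index are separable by definition, and Theorem \ref{cyclic} covers the trivial subgroup. So we have also reproved that $\pi_1(\Sigma)$ is LERF.

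\end{document}
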